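\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sy}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Genericity of higher-dimensional Chern--Simons theory]{Genericity of Higher-Dimensional Chern--Simons Theory for All Simple Gauge Algebras}
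\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Chern--Simons theory in dimension $2n+1\geq5$ satisfies the generic condition of Ba\~nados, Garay and Henneaux for every real form of every complex simple Lie algebra and every nonzero invariant polynomial of degree $n+1$. On an open dense subset of an explicit branch of the constraint set the theory therefore has no accidental gauge symmetries and carries $nN-n-N$ local degrees of freedom, where $N$ is the dimension of the algebra. Chern--Simons gravity in every odd dimension $\geq 5$ and eleven-dimensional $\osp(1|32)$ supergravity are treated as applications.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An invariant polynomial $P$ of degree $n+1$ on a Lie algebra of dimension $N$ defines a Chern--Simons theory in dimension $2n+1$. This class contains gauge theories of gravity in all odd dimensions \cite{Cha90} and their supersymmetric extensions \cite{TZ98}. In this paper we determine the number of local degrees of freedom of these theories when $n\geq2$ and the complexified gauge algebra is simple.

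The Hamiltonian analysis goes back to Ba\~nados, Garay and Henneaux \cite{BGH96a,BGH96b}. For $n\geq 2$ the presymplectic form depends on the curvature, and on the constraint set its kernel contains the spatial diffeomorphisms. They called $P$ \emph{generic} if, for some solution of the constraint, the diffeomorphisms act independently and fill the kernel. Under this hypothesis they found $nN-n-N$ local degrees of freedom.

The hypothesis is an open condition on $P$, but it can fail. Moreover, a simple Lie algebra has very few invariant polynomials, so there is little or no room to perturb $P$. The possibility that invariance conflicts with genericity was raised in \cite{BGH96a}, and excluded there in five dimensions for $\mathfrak{su}(p)$ with $3\leq p\leq 6$ and for gravity. The square of an invariant metric in seven dimensions was treated in \cite{BGH96b}. Further examples make use of a distinguished abelian generator \cite{BGH96a,BGH96b,CTZ99,MTZ05}, which a simple algebra does not have. The formula is commonly applied to anti-de Sitter gravity in every odd dimension \cite{Zan05}, although to our knowledge its hypothesis has been verified for that theory only in dimension five.

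We show that the conflict never occurs: every nonzero invariant polynomial of degree at least three on a complex simple Lie algebra, or on any of its real forms, is generic. This is Theorem \ref{thm:main}.

Since $P$ is arbitrary, the rank cannot be computed on an explicit solution. We first solve the constraint for one component of the curvature. This singles out an irreducible branch of solutions, on which ranks can be estimated by specialization. We then specialize to curvatures with values in a Cartan subalgebra, where the root directions are nondegenerate and can be eliminated. If an extra null vector were present on the whole branch, it would obey second order equations that survive the specialization. These attach a diffeomorphism parameter to each root, and the cubic couplings between root vectors force the parameters to agree along the Dynkin diagram. The null vector is then an ordinary diffeomorphism. Two families of polynomials escape this argument, and for them we compute directly.

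\subsection*{Structure of the paper}
Section \ref{sec:review} recalls the generic condition and the count that follows from it.

In Section \ref{sec:branch} we define the principal branch, state the main theorem and reduce it to two rank estimates.

These are proved in Section \ref{sec:admissible} for a class of polynomials that we call admissible. Section \ref{sec:remaining} deals with the remaining ones and with supergravity.

Appendix \ref{app:tools} contains two lemmata of linear algebra. The non-admissible polynomials are determined in Appendix \ref{app:proof}.

\section{Review of previous results}\label{sec:review}
Let $n\geq2$, let $\g_\RR$ be a real Lie algebra of dimension $N>1$ and let $\g$ be its complexification. We regard an invariant polynomial of degree $n+1$ as a linear functional $P$ on $S^{n+1}\g$ and write
\[
P[x]:=P(x^{n+1}),\qquad P_w:=P(w\,\cdot\,)\quad\text{for }w\in S^k\g .
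\]
Thus $P_w$ is a symmetric $(n+1-k)$-linear form. The same notation is used for all symmetric forms. Products of $\g$-valued differential forms are taken in the symmetric algebra of $\g$, and wedge signs are omitted.

The Chern--Simons Lagrangian is defined by $d\mathcal L=P(F^{n+1})$, and its field equations are $P_{F^n}=0$. On the connections over a hypersurface $\Sigma$ of dimension $2n$ it induces, up to nonzero constants, the closed two-form and the constraint
\[
\varpi=\int_\Sigma P(\delta A\,\delta A\,F^{n-1}),\qquad K(F):=P_{F^n}=0 .
\]
Both are algebraic in the curvature, so we can work in one tangent space $V$ of $\Sigma$, with a fixed volume form. For $F\in\g\otimes\wedge^2V^*$ set
\[
\Omega_F(A_1,A_2):=P(A_1A_2F^{n-1}),\qquad A_1,A_2\in\g\otimes V^*.
\]
Contracting the equation $K(F)=0$ with $\xi\in V$ gives $\iota_\xi F\in\ker\Omega_F$.

\begin{definition}[\cite{BGH96a,BGH96b,MZ03}]
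A solution $F$ of $K(F)=0$ is \emph{generic} if $\xi\mapsto\iota_\xi F$ is an isomorphism from $V$ onto $\ker\Omega_F$. It is \emph{regular} if $K$ is a submersion at $F$. A real invariant polynomial is \emph{generic} if it admits a real generic solution.
\end{definition}

\begin{theorem}[\cite{BGH96a,BGH96b}]\label{thm:BGH}
In a region of regular generic solutions, the $4nN$ canonical variables per point are subject to $2nN-2n$ second-class constraints and to $N+2n$ first-class constraints. The latter generate the internal gauge transformations and the diffeomorphisms of $\Sigma$. The number of local degrees of freedom is $nN-n-N$.
\end{theorem}

\begin{remark}
Regularity does not follow from genericity \cite{MZ03,MTZ05}, so we shall establish both. To avoid confusion, we say \emph{general} for ``in a nonempty Zariski open subset''.
\end{remark}

\section{The principal branch of the constraint set}\label{sec:branch}
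From now on vector spaces are complex unless stated otherwise.

\subsection{Solving the constraint}
Let $\theta^1,\dots,\theta^{2n}$ be a real basis of $V^*$ and let $\theta^{ij}:=\theta^i\theta^j$. Write $F=F_\flat+c\,\theta^{34}$, where $F_\flat$ has no component along $\theta^{34}$. Then
\[
K(F)=K(F_\flat)+n\,\Pi(F_\flat)(c,\cdot),\qquad \Pi(F_\flat):=P_{F_\flat^{n-1}}\theta^{34},
\]
where $\Pi(F_\flat)$ is a symmetric bilinear form on $\g$.

\begin{definition}
The \emph{principal branch} $Z$ is the set of solutions of $K(F)=0$ for which $\Pi(F_\flat)$ is nondegenerate.
\end{definition}

If it is not empty, $Z$ is the graph of a rational map $c=c(F_\flat)$ over a Zariski open subset of a vector space. It is therefore smooth and irreducible, it is open in the constraint set, and its points are regular.

\begin{theorem}\label{thm:main}
Let $\g$ be simple and let $P\neq0$ be an invariant polynomial of degree $n+1\geq3$ on $\g_\RR$. Then $Z$ is not empty and its general point is generic. The real generic points are open and dense among the real points of $Z$, and each of them is the curvature at a point of a local analytic solution of the field equations. In particular $P$ is generic, and around these solutions the theory has exactly
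\[
nN-n-N
\]
local degrees of freedom.
\end{theorem}

The proof is completed in Section \ref{subsec:conclusion}.

\begin{corollary}
For every $n\geq2$, anti-de Sitter, de Sitter and Poincar\'e Chern--Simons gravity in dimension $2n+1$ are generic. At generic points of the principal branch they have $2n^3+n^2-3n-1$ local degrees of freedom.
\end{corollary}
\begin{proof}
The first two are defined by the Pfaffian on real forms of $\so(2n+2)$, for which $N=(n+1)(2n+1)$. The Poincar\'e theory is defined by the same polynomial on the same vector space, and neither $K$ nor $\Omega_F$ involves the bracket.
\end{proof}

\subsection{A block diagonal family}
We enlarge the diagonal ansatz used in seven dimensions in \cite{BGH96b}. Let $\cF\subset Z$ consist of the points of the form
\[
F=F'+\sum_{k=3}^n x_k\,\theta^{2k-1,2k},\qquad
F'=x\,\theta^{12}+c\,\theta^{34}+a\,\theta^{14}+a'\theta^{32}+b\,\theta^{13}+b'\theta^{24},
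\]
and set
\[
q:=xc-aa'-bb'\in S^2\g,\qquad C:=P_{x_3\cdots x_n},\qquad M_k:=P_{q\,x_3\cdots\widehat{x_k}\cdots x_n}.
\]
Here $C$ is a cubic form, equal to $P$ if $n=2$, and $F'^2=2q\,\theta^{12}\theta^{34}$. Membership in $Z$ means that $C_x$ is nondegenerate and $C_q=0$. This determines $c$, so $\cF$ is irreducible.

Expanding $F^{n-1}$, one finds that $\Omega_F$ is block diagonal. Up to nonzero constants, the block on the span of $\theta^1,\dots,\theta^4$ is $\Omega'(A_1,A_2)=C(A_1A_2F')$. The block on the span of $\theta^{2k-1},\theta^{2k}$ is $M_k$ tensored with the area form. Note that $x_k\in\ker M_k$.

We call a member of $\cF$ \emph{symmetric} if $b=b'=0$ and $a'=a$, and we then encode $F'$ in the matrix $f=\left(\begin{smallmatrix}x&a\\a&c\end{smallmatrix}\right)$. Separating $\theta^1,\theta^3$ from $\theta^2,\theta^4$ shows that $\ker\Omega'$ is the sum of two copies of the kernel of the quadratic form
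\[
\Phi_f(u_1,u_2):=C(c\,u_1^2-2a\,u_1u_2+x\,u_2^2),\qquad u_1,u_2\in\g .
\]
In the variables $(u^1,u^2)=(u_2,-u_1)$ this is the form $\sum C(f_{ij}u^iu^j)$ on $\g\otimes\CC^2$. Its kernel contains $(u_1,u_2)=(x,a)$ and $(a,c)$.

\begin{lemma}\label{lem:blocks}
Suppose that
\begin{itemize}
\item[(A)] some symmetric member of $\cF$ has $\dim\ker\Phi_f\leq2$;
\item[(B)] if $n\geq3$, some member of $\cF$ has $\dim\ker M_3=1$.
\end{itemize}
Then the general point of $Z$ is generic.
\end{lemma}
\begin{proof}
The family $\cF$ is irreducible and invariant under permutations of the $x_k$. By semicontinuity its general member has $\dim\ker\Omega_F\leq4+2(n-2)=2n$, and so does the general point of $Z$. The map $\xi\mapsto\iota_\xi F$ is injective at symmetric members with $x,a$ independent, hence at the general point of $Z$.
\end{proof}

When the Hessian $P_{x^{n-1}}$ is nondegenerate, we define a scalar product and a commutative product with unit $x$ by
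\[
\langle u,v\rangle:=P(uv\,x^{n-1}),\qquad\langle u\circ v,w\rangle:=P(uvw\,x^{n-2}),
\]
as is customary in Hessian geometry \cite{Shi07}. For $n\geq3$ we also define a bilinear form on $S^2\g$ by
\[
D(uv,u'v'):=P(uvu'v'x^{n-3})-\langle u\circ v,u'\circ v'\rangle .
\]
It satisfies $D(xu,\cdot)=0$. For members of $\cF$ with $x_3=\dots=x_n=x$ we have
\begin{equation}\label{eq:MD}
c=a\circ a'+b\circ b',\qquad M_3=-D(aa'+bb',\cdot).
\end{equation}

\section{The rank estimates for admissible polynomials}\label{sec:admissible}

\subsection{Root polynomials}
Let $\g$ be simple or equal to $\gl_r$ with $r\geq2$, and let $(\cdot,\cdot)$ be the Killing form or the trace form respectively. Choose a Cartan subalgebra $\h$, of dimension $r$, and root vectors with $(E_\alpha,E_{-\alpha})=1$. Then $H_\alpha=[E_\alpha,E_{-\alpha}]$ is dual to $\alpha$. Let $S$ be the set of roots of height $\pm1$ or $\pm2$, and let
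\[
p_\alpha=p_{-\alpha}:=P_{E_\alpha E_{-\alpha}}\big|_\h .
\]
Apply invariance under $E_\alpha$ to $P(E_{-\alpha}x^n)$, and invariance under $E_\sigma$ to $P(E_\rho E_{-\tau}x^{n-1})$, where $x\in\h$ and $\rho,\sigma,\tau=\rho+\sigma$ are roots. This gives
\begin{align}
P(H_\alpha x^n)&=n\,\alpha(x)\,p_\alpha[x],\label{eq:inv1}\\
(n-1)\,\sigma(x)\,P(E_\rho E_\sigma E_{-\tau}x^{n-2})&=N_{\sigma\rho}\,(p_\tau[x]-p_\rho[x]),\label{eq:inv2}
\end{align}
where $[E_\sigma,E_\rho]=N_{\sigma\rho}E_\tau\neq0$.

For $x_3,\dots,x_n\in\h$ put $\ell_\alpha:=p_\alpha(x_3\cdots x_n\,\cdot\,)\in\h^*$. If $F\in\cF$ has values in $\h$, every block splits further into a part on $\h$ and pairings between opposite root spaces. The pairing of $E_\alpha$ with $E_{-\alpha}$ is given by
\[
L_\alpha:=\ell_\alpha(f)\ \text{ for }\Phi_f,\qquad m_\alpha:=p_\alpha(q\,x_4\cdots x_n)\ \text{ for }M_3 .
\]

\begin{definition}
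We call $P$ \emph{admissible} if $r\geq2$ and the following conditions hold.
\begin{itemize}
\item[(H0)] No $p_\alpha$ is zero, and $P_{x^{n-1}}|_\h$ is nondegenerate for general $x\in\h$.
\item[(H1)] If $\rho,\sigma$ are adjacent simple roots, then $p_\rho\neq p_{\rho+\sigma}$.
\item[(H2)] The differentials $dp_\alpha$, $\alpha\in S$, span $\h^*$ at a general point of $\h$.
\item[(H3)] For general $x_3,\dots,x_n\in\h$, no $\ell_\alpha^2$ is of the form $C_z|_\h$ with $z\in\h$.
\item[(H4)] If $n\geq3$, then for general $x,e\in\h$ no quadratic form $(p_\alpha)_{x^{n-3}}$ is of the form $P_{x^{n-3}ez}|_\h$ with $z\in\h$.
\end{itemize}
\end{definition}

Condition (H0) says that $P_{x^{n-1}}$ is nondegenerate on $\g$ for general $x\in\h$, so $\cF$ has members with values in $\h$. By Lemma \ref{lem:quadrics}, conditions (H3) and (H4) allow us to make the root pairings nondegenerate.

\begin{proposition}\label{prop:trichotomy}
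Let $\g$ be simple and $P\neq0$. Then \textup{(H0)} holds, and at least one of the following is true:
\begin{itemize}
\item[(i)] $P$ is admissible;
\item[(ii)] $P$ is a multiple of a power of the Killing form;
\item[(iii)] $\g$ is $\so(2r+1)$ or $\sy(2r)$ with $r\geq2$, $n$ is odd, and $P[X]$ is a multiple of $\tr X^{n+1}$ in the defining representation.
\end{itemize}
In case \textup{(iii)}, conditions \textup{(H3)} and \textup{(H4)} hold for the roots $\pm t_i\pm t_j$, $i\neq j$, where $t_1,\dots,t_r$ are the standard coordinates on $\h$. On $\gl_r$, the polynomial $\tr X^{n+1}$ is admissible for $r\geq3$, and for $r=2$ it satisfies all conditions except \textup{(H2)}.
\end{proposition}
\begin{proof}
See Appendix \ref{app:proof}.
\end{proof}

In the rest of this section $P$ is admissible, or it is $\tr X^{n+1}$ on $\gl_2$. Limits as $\eps\to0$ are taken along a sequence, and we pass to subsequences without comment.

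\subsection{The two-dimensional blocks}

\begin{proposition}\label{prop:B}
Condition \textup{(B)} holds.
\end{proposition}
\begin{proof}
Suppose that $n\geq3$ and that $\dim\ker M_3\geq2$ on all of $\cF$. Fix a general $x\in\h$, set $x_4=\dots=x_n=x$ and $Q:=P_{x^{n-3}}$, and write $e$ for $x_3$. For the moment let $e$ and all components of $F'$ vary, denoting the component along $\theta^{12}$ by $x_1$. Then $M_3=Q_q$ and the constraint is $Q_{qe}=0$. Define a commutative product on $\g$, with unit $e$, by
\[
Q_{x_1e\,(u*v)}=Q_{x_1uv}.
\]
At a general point, Lemma \ref{lem:multiplier} gives for each $u\in\ker Q_q$ a vector $\lambda$ such that $Q(qu^2)$ and $Q(qe\lambda)$ have the same differential in $(F',e)$. The derivative in $c$ gives $\lambda=u*u$, the derivative in $e$ gives $\lambda\in\ker Q_q$, and the derivative in $b'$ gives $Q_{b(u^2-e\lambda)}=0$. Hence $U=\ker Q_q$ satisfies
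\begin{equation}\label{eq:U}
e\in U\subset\ker Q_q,\qquad U*U\subset U,\qquad Q_{b\,(u^2-e(u*u))}=0\quad\text{for all }u\in U .
\end{equation}
These conditions are closed and Grassmannians are compact. So at \emph{every} point of the family there is a subspace $U$ of dimension at least $2$ satisfying \eqref{eq:U}.

Now take general $e_0,a\in\h$ and consider the points
\[
x_1=x,\qquad a'=a,\qquad b'=0,\qquad b=E:=\sum_\alpha E_\alpha,\qquad e=e_0+\eps E .
\]
Here $q=x\,c(\eps)-a^2$ with $c(0)\in\h$. At $\eps=0$ every $m_\alpha$ is nonzero, by (H4) and Lemma \ref{lem:quadrics}. The subspaces $U(\eps)$ therefore converge to a subspace $U\subset\h$ of dimension at least $2$, which satisfies \eqref{eq:U} at $\eps=0$. Put $l_\alpha:=p_\alpha(x^{n-2}\,\cdot\,)$, which is proportional to $dp_\alpha$ at $x$.

Let $v(\eps)\in U(\eps)$ converge to $v$, and denote components along $E_\alpha$ by a subscript. Pairing $Q_{qv(\eps)}=0$ with $E_{-\alpha}$ gives
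\[
m_\alpha v_\alpha(\eps)+\eps\,\dot c_\alpha(0)\,l_\alpha(v)=o(\eps).
\]
The choice $v(\eps)=e$ shows that $\dot c_\alpha(0)\,l_\alpha(e_0)=-m_\alpha\neq0$. Consequently
\[
v_\alpha(\eps)=\eps\,\mu_\alpha(v)+o(\eps),\qquad\mu_\alpha:=l_\alpha/l_\alpha(e_0).
\]
Apply this to $u(\eps)\in U(\eps)$ and to $\lambda(\eps)=u(\eps)*u(\eps)\in U(\eps)$, and pair the identity $Q_{x(u^2-e\lambda)}=0$ with $E_{-\alpha}$. The term of order $\eps$ reads
\[
2\mu_\alpha(u)l_\alpha(u)-l_\alpha(\lambda)-\mu_\alpha(\lambda)l_\alpha(e_0)=0,
\]
that is, $\mu_\alpha(u*u)=\mu_\alpha(u)^2$. So each $\mu_\alpha$ is a character of the algebra $U$.

Next let $u\in U$, $\lambda=u*u$ and $w=u^2-e_0\lambda\in S^2\h$. The last equation in \eqref{eq:U}, paired with $E_{-\alpha}$, gives $p_\alpha(w\,x^{n-3})=0$. Expanding $P(H_\alpha w\,x^{n-2})=0$ by the polarization of \eqref{eq:inv1}, we are then left with
\[
2\alpha(u)l_\alpha(u)-\alpha(e_0)l_\alpha(\lambda)-\alpha(\lambda)l_\alpha(e_0)=0 .
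\]
After polarization in $u$ this becomes
\[
\alpha(u*v)=\mu_\alpha(u)\,\alpha(v)+\big(\alpha(u)-\alpha(e_0)\mu_\alpha(u)\big)\,\mu_\alpha(v),\qquad u,v\in U .
\]
Fix $u\in U$. It follows that $\alpha|_U$ is a generalized eigenvector, with eigenvalue $\mu_\alpha(u)$, of the transpose of $v\mapsto u*v$. It is nonzero because $\alpha(e_0)\neq0$. Generalized eigenspaces are independent, so $\mu_\rho(u)=\mu_\sigma(u)=\mu_{\rho+\sigma}(u)$ whenever $\rho,\sigma,\rho+\sigma$ are roots. Since the Dynkin diagram is connected, $\mu_\alpha(u)$ has the same value $t$ for all $\alpha\in S$. Thus $l_\alpha(u-te_0)=0$ for $\alpha\in S$, and (H2) gives $u=te_0$. This contradicts $\dim U\geq2$.

For $\gl_2$ we would have $U=\h$, with product $(u*v)_i=u_iv_i/(e_0)_i$. Its characters are multiples of the two coordinates, whereas $\mu_\alpha$ involves both of them. This is again a contradiction.
\end{proof}

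\subsection{The four-dimensional block}
For symmetric $2\times2$ matrices let $G\times T$ be the nondegenerate symmetric bilinear form with $G\times G=2\det G$. For symmetric $3\times3$ matrices let $[\cdot,\cdot,\cdot]$ be the symmetric trilinear form with $[\hat G,\hat G,\hat G]=6\det\hat G$. On squares of covectors,
\[
\eta^2\times\zeta^2=(\eta\wedge\zeta)^2,\qquad[\eta^2,\zeta^2,\chi^2]=(\eta\wedge\zeta\wedge\chi)^2 .
\]
If $\hat L=\mathrm{diag}(L,\beta)$, and $\hat G,\hat T$ have upper left blocks $G,T$ and off-diagonal columns $g,t\in\CC^2$, then
\begin{equation}\label{eq:mixed}
[\hat L,\hat G,\hat T]=\beta\,G\times T+\hat G_{33}\,L\times T+\hat T_{33}\,L\times G-2\,g^{\mathsf T}\mathrm{adj}(L)\,t .
\end{equation}
If $L$ is invertible, its orthogonal $L^\perp$ for $\times$ is a nondegenerate plane. It is spanned by $\eta^2$ and $\eta'^2$ for two independent covectors $\eta,\eta'$.

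\begin{proposition}\label{prop:A}
Condition \textup{(A)} holds.
\end{proposition}
\begin{proof}
Fix general $x_3,\dots,x_n\in\h$ and let $Y$ be the smooth irreducible variety of the corresponding symmetric members $f$. Suppose that $\dim\ker\Phi_f\geq3$ on $Y$. For roots $\gamma,\delta,\gamma+\delta$ put $c_{\gamma\delta}:=C(E_\gamma E_\delta E_{-\gamma-\delta})$. By (H1) and \eqref{eq:inv2}, $c_{\rho\sigma}$ and $c_{-\rho,-\sigma}$ are nonzero for adjacent simple roots. By (H2), the $\ell_\alpha$ with $\alpha\in S$ span $\h^*$. By (H3) and Lemma \ref{lem:quadrics}, we can choose $f^0\in Y$ with entries $x^0,a^0,c^0\in\h$ such that $x^0,a^0$ are independent and every $L_\alpha=\ell_\alpha(f^0)$ is invertible.

\emph{Step 1: bordering the matrix.} An element of $\ker\Phi_f$ is determined by $u_1$, since $C_x$ is nondegenerate. So we can choose one for which $u_1$ is a unit vector in a fixed complement of $\mathrm{span}(x^0,a^0)$. For general $f$, Lemma \ref{lem:multiplier} provides $\lambda$ such that
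\[
C_{u_1^2-x\lambda}=C_{u_1u_2-a\lambda}=C_{u_2^2-c\lambda}=0 .
\]
Together with the constraint and the two kernel equations, this says that $C$ annihilates all $2\times2$ minors of a bordered matrix:
\begin{equation}\label{eq:border}
\hat f=\begin{pmatrix}x&a&u_1\\a&c&u_2\\u_1&u_2&\lambda\end{pmatrix},\qquad C_{[\hat f,\hat f,\hat T]}=0\quad\text{for all scalar matrices }\hat T .
\end{equation}
The entries $u_2$ and $\lambda$ are continuous functions of $(f,u_1)$. By compactness, every $f\in Y$ has such an extension $\hat f$.

\emph{Step 2: a parameter for each root.} Choose general elements $G_\alpha\in L_\alpha^\perp$ for $\alpha\in S$, and let $G_\alpha=0$ for the other roots. Then $\sum G_\alpha E_\alpha$ is tangent to $Y$ at $f^0$, so there is a curve $f(\eps)=f^0+\eps\sum G_\alpha E_\alpha+O(\eps^2)$ in $Y$. Its extensions $\hat f(\eps)$ converge to an extension $\hat f^0$ of $f^0$. The entries of $\hat f^0$ lie in $\h$, because the $L_\alpha$ are invertible. For $\gl_2$ this already contradicts the choice of $u_1$, so we assume from now on that $P$ is admissible.

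Write $\hat f(\eps)=\hat f_\h+\sum\hat f_\alpha E_\alpha$ and $\hat L_\alpha:=\ell_\alpha(\hat f_\h)$. Pairing \eqref{eq:border} with $E_{-\alpha}$ gives
\begin{equation}\label{eq:weight}
[\hat L_\alpha,\hat f_\alpha,\hat T]+\sum_{\{\gamma,\delta\}:\,\gamma+\delta=\alpha}c_{\gamma\delta}\,[\hat f_\gamma,\hat f_\delta,\hat T]=0 .
\end{equation}
There is a unique vector $\kappa_\alpha(\eps)=(-\xi_\alpha(\eps),1)\in\CC^3$ such that $\hat L_\alpha$ becomes block diagonal when $\kappa_\alpha(\eps)$ is used as third basis vector. Call the blocks $L_\alpha(\eps)$ and $\beta_\alpha(\eps)$. These data are the same for $\alpha$ and $-\alpha$. Let $\kappa_\alpha=(-\xi_\alpha,1)$ be the limit of $\kappa_\alpha(\eps)$. If $T$ is a covector or a symmetric form on $\CC^2$, we denote by $T^\alpha$ its extension to $\CC^3$ that annihilates $\kappa_\alpha$.

By \eqref{eq:mixed}, the linear map $\hat G\mapsto(G,[\hat L_\alpha,\hat G,\cdot])$ is injective at $\eps=0$. Hence \eqref{eq:weight} implies that $\nu:=\max_\alpha|\hat f_\alpha|$ satisfies $\nu=O(|\eps|+\nu^2)$. As $\nu\to0$, we get $\nu=O(\eps)$. Let $\hat G_\alpha$ be the limit of $\hat f_\alpha/\eps$. In the limit $[\hat L_\alpha,\hat G_\alpha,\cdot]=0$. In the adapted basis, \eqref{eq:mixed} shows that the off-diagonal column of $\hat G_\alpha$ vanishes and that
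\[
\beta_\alpha(0)\,G_\alpha+(\hat G_\alpha)_{33}\,L_\alpha=0 .
\]
It follows that $\hat G_\alpha=G_\alpha^\alpha$ for every root, and that $\beta_\alpha(0)=0$ for $\alpha\in S$. Thus
\begin{equation}\label{eq:kappa}
\ell_\alpha(\hat f^0)\,\kappa_\alpha=0\qquad\text{for }\alpha\in S .
\end{equation}

\emph{Step 3: the next order.} Let $\alpha\in S$ and $T\in L_\alpha^\perp$. Choose $T(\eps)\in L_\alpha(\eps)^\perp$ converging to $T$, and use in \eqref{eq:weight} its extension that annihilates $\kappa_\alpha(\eps)$. The first term becomes $\eps\,\beta_\alpha(\eps)\,(G_\alpha\times T+o(1))$, and the others are $O(\eps^2)$. Taking $T$ with $G_\alpha\times T\neq0$ shows that $\beta_\alpha(\eps)/\eps$ has a limit $b_\alpha=b_{-\alpha}$. We obtain
\begin{equation}\label{eq:star}
b_\alpha\,G_\alpha\times T+\sum_{\{\gamma,\delta\}\subset S:\,\gamma+\delta=\alpha}c_{\gamma\delta}\,[G_\gamma^\gamma,G_\delta^\delta,T^\alpha]=0\qquad\text{for all }T\in L_\alpha^\perp .
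\end{equation}

\emph{Step 4: the parameters agree.} By counting heights, the only triples in $S$ with sum zero are $\pm\{\rho,\sigma,-\tau\}$, where $\rho,\sigma$ are adjacent simple roots and $\tau=\rho+\sigma$. Let $\rho$ be an end node of the Dynkin diagram and $\sigma$ its neighbour. With $c_+:=c_{\rho\sigma}$ and $c_-:=c_{-\rho,-\sigma}$, the equations \eqref{eq:star} for $\mp\rho$ and $\pm\tau$ are
\begin{align}
b_\rho\,G_{\mp\rho}\times T+c_\pm[G_{\mp\tau}^\tau,G_{\pm\sigma}^\sigma,T^\rho]&=0,&&T\in L_\rho^\perp,\label{eq:rho}\\
b_\tau\,G_{\pm\tau}\times T+c_\pm[G_{\pm\rho}^\rho,G_{\pm\sigma}^\sigma,T^\tau]&=0,&&T\in L_\tau^\perp.\label{eq:tau}
\end{align}
A change of the third basis vector shifts all $\xi_\alpha$ by the same amount, so we may take $\xi_\sigma=0$. The system is homogeneous in $(\xi_\rho,\xi_\tau,b_\rho,b_\tau)$ if the $\xi$'s have weight one and the $b$'s weight two. We claim that for general $G$ it has only the zero solution. Weighted projective spaces are complete, so this property is Zariski open in $G$, and one example suffices.

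Write $L_\alpha^\perp=\mathrm{span}(\eta_\alpha^2,\eta_\alpha'^2)$, with labels chosen so that $\eta_\rho,\eta_\tau$ are independent. Take
\[
G_{\pm\rho}=\eta_\rho^2,\qquad G_{\pm\tau}=\eta_\tau^2,\qquad G_\sigma=\eta_\sigma^2,\qquad G_{-\sigma}=s\,\eta_\sigma'^2,\qquad s\neq0 .
\]
For $T=\eta_\rho^2$, the two equations \eqref{eq:rho} say that $\eta_\sigma^\sigma$ and $(\eta_\sigma')^\sigma$ lie in the plane spanned by $\eta_\rho^\rho$ and $\eta_\tau^\tau$. This plane is then the annihilator of $(0,0,1)$, which means that $\eta_\rho(\xi_\rho)=\eta_\tau(\xi_\tau)=0$. For $T=\eta_\rho'^2$, the difference of the two equations \eqref{eq:rho} is now
\[
\big(c_+(\eta_\tau\wedge\eta_\sigma)^2-s\,c_-(\eta_\tau\wedge\eta_\sigma')^2\big)\,\eta_\rho'(\xi_\rho)^2=0 .
\]
The two wedge products do not both vanish. For general $s$ we get $\eta'_\rho(\xi_\rho)=0$, hence $\xi_\rho=0$. In the same way \eqref{eq:tau} with $T=\eta_\tau'^2$ gives $\xi_\tau=0$. Then $b_\rho=b_\tau=0$, which proves the claim.

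Thus $\kappa_\rho=\kappa_\sigma=\kappa_\tau$. The terms that these two triples contribute to \eqref{eq:star} for $\pm\sigma$ now vanish, since they involve three matrices with a common kernel. We can therefore delete $\rho$ from the diagram and repeat the argument. The diagram is a tree, so all $\kappa_\alpha$ with $\alpha\in S$ are equal to a single $\kappa=(-\xi,1)$.

By \eqref{eq:kappa} and (H2) we conclude that $\hat f^0\kappa=0$. The first row of this equation says that $u_1\in\mathrm{span}(x^0,a^0)$, contrary to the choice made in Step 1.
\end{proof}

\section{The remaining polynomials and supergravity}\label{sec:remaining}

\subsection{Powers of the Killing form}
For $n=3$, the genericity of these polynomials was shown in \cite{BGH96b}.

\begin{proposition}\label{prop:killing}
Conditions \textup{(A)} and \textup{(B)} hold for $P[x]=(x,x)^{(n+1)/2}$, where $n\geq3$ is odd.
\end{proposition}
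\begin{proof}
Take the symmetric member with $x_3=\dots=x_n=x$, where $x,a$ are orthonormal. For $u,v$ orthogonal to $x$, the binomial expansion gives
\[
\langle u,v\rangle=\frac{(u,v)}n,\qquad u\circ v=\frac{(u,v)}n\,x,\qquad P(a^2u^2x^{n-3})=\frac{(u,u)+2(a,u)^2}{n(n-2)} .
\]
Eliminating $u_2=a\circ u_1$ identifies $\ker\Phi_f$ with the kernel of $J(u):=\langle a\circ a,u\circ u\rangle-\langle a\circ u,a\circ u\rangle$. The kernels of $J$ and $M_3$ both contain $x$. On $x^\perp$, using \eqref{eq:MD},
\[
J(u)=\frac{(u,u)-(a,u)^2}{n^2},\qquad M_3(u,u)=-2\,\frac{(u,u)+n(a,u)^2}{n^2(n-2)} .
\]
Hence $\ker J=\mathrm{span}(x,a)$ and $\ker M_3=\CC x$.
\end{proof}

\subsection{Traces in types $B$ and $C$}

\begin{proposition}\label{prop:trace}
Conditions \textup{(A)} and \textup{(B)} hold in case \textup{(iii)} of Proposition \ref{prop:trichotomy}.
\end{proposition}
\begin{proof}
Let $\lv=\gl_r\subset\g$ be the Levi subalgebra with roots $t_i-t_j$. The restriction of $P$ to $\lv$ is a nonzero multiple of $\tr X^{n+1}$. Let $F$ have values in $\lv$. By invariance under the centre of $\lv$, the constraint reduces to that of $\lv$, and $\Phi_f$ and $M_3$ split along $\lv\oplus\lv^\perp$. Propositions \ref{prop:B} and \ref{prop:A} give the required estimates on $\lv$. By irreducibility, it remains to find for each of $M_3$ and $\Phi_f$ one $\lv$-valued member at which it is nondegenerate on $\lv^\perp$.

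Start from the symmetric member with $x_3=\dots=x_n=x$, where $x,a\in\h$ are general. The pairings of the roots $\pm t_i\pm t_j$ are nondegenerate, by Proposition \ref{prop:trichotomy} and Lemma \ref{lem:quadrics}. The other roots are $\pm\alpha_i$, with $\alpha_i=t_i$ or $2t_i$, and $p_{\alpha_i}$ is proportional to $t_i^{n-1}$. The constraint says that $t_i(f)=\eta_i^2$ has rank one, and the $\eta_i$ are pairwise independent. Thus $m_{\alpha_i}=0$, and the kernel of $L_{\alpha_i}$ is spanned by the vector $k_i$ defined by $\eta(k_i)=\eta_i\wedge\eta$ for all $\eta$. We remove these kernels by perturbation.

\emph{The form $M_3$.} Let $\rho_j=t_j-t_{j+1}$ for $j<r$, and take $b=\eps\sum s_jE_{\rho_j}$ and $b'=\sum E_{-\rho_j}$. By \eqref{eq:MD}, $M_3$ changes by $-D(bb',\cdot)$. For $j\neq k$ the weight $\rho_j-\rho_k$ involves at least three coordinates. So on the span of the $E_{\pm\alpha_i}$ the perturbation only pairs $E_{\alpha_i}$ with $E_{-\alpha_i}$, with coefficient
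\[
-\eps\sum_js_j\,D(E_{\rho_j}E_{-\rho_j},E_{\alpha_i}E_{-\alpha_i}).
\]
The first term in the definition of $D$ is polynomial in $x$. The second is a nonzero multiple of $t_i^{-1}\,\partial p_{\rho_j}/\partial t_i$, which has a pole along $t_i=0$ when $\rho_j$ involves $t_i$. Hence all coefficients are nonzero for general $x$ and $s_j$, and $M_3$ is nondegenerate on $\lv^\perp$ for small $\eps\neq0$.

\emph{The form $\Phi_f$ for $\so(2r+1)$.} The matrix $G_{ij}:=\eta_i\otimes\eta_j+\eta_j\otimes\eta_i$ is orthogonal to $\eta_i^2$ and $\eta_j^2$, hence to $L_{t_i-t_j}$. So we can deform $f$, inside $\lv$, in the direction $\sum_iG_{i,i+1}E_{t_i-t_{i+1}}$, with indices modulo $r$. On the kernel, the first order term pairs $E_{\alpha_{i+1}}\otimes k_{i+1}$ only with $E_{-\alpha_i}\otimes k_i$. The coefficient is
\[
G_{i,i+1}(k_i,k_{i+1})\,C(E_{t_i-t_{i+1}}E_{\alpha_{i+1}}E_{-\alpha_i}),
\]
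which is nonzero by \eqref{eq:inv2}. The kernel is therefore removed.

\emph{The form $\Phi_f$ for $\sy(2r)$.} Label the eigenvalues of $x$ as $t_i$ and $t_{\bar\imath}=-t_i$. Let $h_{\mu\nu\pi}$ be the complete symmetric polynomial of degree $n-2$ in $t_\mu,t_\nu,t_\pi$. Up to a constant, $C[X]=\sum h_{\mu\nu\pi}X_{\mu\nu}X_{\nu\pi}X_{\pi\mu}$. Let $f_{ij}$ now denote the $2\times2$ matrix formed by the $(i,j)$ entries of $x,a,c\in\gl_r$. The space $\lv^\perp\otimes\CC^2$ consists of pairs $B,B'$ of symmetric $r\times r$ matrices with entries in $\CC^2$. Since $n$ is odd, the form $\Phi_f$ on this space is a nonzero multiple of the first expression below, and the diagonal constraints are given by the second:
\begin{equation}\label{eq:sp}
\sum_{i,k,l}h_{ik\bar l}\,f_{ik}(B_{kl},B'_{li}),\qquad\qquad\sum_jh_{iij}\,f_{ij}\times f_{ji}=0 .
\end{equation}
Take a curve of solutions with $f_{ii}=\eta_i^2+O(\eps^2)$ and $f_{ij}=\eps s_{ij}G_{ij}+O(\eps^2)$ for $i\neq j$, where $s_{ij}=s_{ji}$. Put $d_{ij}=s_{ij}^2(\eta_i\wedge\eta_j)^2$. The constraints give
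\[
f_{ii}(k_i,k_i)=\eps^2\sum_{j\neq i}d_{ij}\,\frac{h_{iij}}{h_{iii}}+O(\eps^3).
\]
The kernel at $\eps=0$ is spanned by $B_{ii}=k_i$ and $B'_{ii}=k_i$. We eliminate the other variables. At $\eps=0$, the variables $B_{ij}$ and $B'_{ij}$ with $i\neq j$ are paired by $h_{ii\bar\jmath}\,\eta_i^2+h_{jj\bar\imath}\,\eta_j^2$. To first order they couple to $k_i$ through the covector $\eps s_{ij}h_{ij\bar\imath}\,(\eta_i\wedge\eta_j)\,\eta_i$, and to $k_j$ through a multiple of $\eta_j$. The Schur complement is therefore diagonal at order $\eps^2$. As $h_{ii\bar\imath}/h_{iii}=1/n$, its $i$-th entry is
\[
\eps^2\sum_{j\neq i}d_{ij}\left(\frac{h_{iij}}n-\frac{h_{ij\bar\imath}^2}{h_{ii\bar\jmath}}\right).
\]
At $t_i=0$ the bracket equals $(1+1/n)\,t_j^{n-2}$, so it is not identically zero. For general $x$ and $s_{ij}$ all entries are nonzero, and the kernel is removed.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:conclusion}

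\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:trichotomy}--\ref{prop:trace}, conditions (A) and (B) hold for every $P\neq0$. By Lemma \ref{lem:blocks}, the generic points form a nonempty Zariski open subset of $Z$. Since $P$ is real, so is the rational map $c(F_\flat)$. A nonzero polynomial in $F_\flat$ is nonzero on an open dense set of real $F_\flat$, which proves the statement about real points.

Let $F^0\in Z$ be real, and let $s^1,\dots,s^{2n}$ be coordinates on $\RR^{2n}$. Set $A_j=\frac12\sum_iF^0_{ij}s^i$ for $j\neq3$, and prescribe $A_3$ by the same formula on $s^4=0$. The derivative $\partial_4A_3$ occurs only in the component $c$ of the curvature. Hence $c=c(F_\flat)$ is a Cauchy--Kovalevskaya system for $A_3$, and its local analytic solution has curvature $F^0$ at the origin. Its pullback to $\RR\times\RR^{2n}$ solves $P_{F^n}=0$. The count follows from Theorem \ref{thm:BGH}.
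\end{proof}

\subsection{Orthosymplectic supergravity}

\begin{corollary}
Let $r\geq2$ and let $n\geq3$ be odd. Consider the Chern--Simons theory of $\osp(1|2r)$ defined by the supertrace of $X^{n+1}$ in the defining representation. At a general point $F$ of the principal branch of $\sy(2r)$, the even and odd constraints are regular and $\ker\Omega_F$ consists of the $2n$ diffeomorphisms. The theory has there $(n-1)r(2r+1)-n$ bosonic and $2r(n-1)$ fermionic local degrees of freedom. For $\osp(1|32)$ in eleven dimensions these numbers are $2107$ and $128$.
\end{corollary}
\begin{proof}
At an even $F$, the form $\Omega_F$ splits into an even and an odd block, and Theorem \ref{thm:main} applies to the even one. The odd part of the algebra is $\CC^r\oplus(\CC^r)^*$ as a module over $\lv=\gl_r$. For $A\in\lv$, the part of the supertrace that is quadratic in the odd variables is a nonzero multiple of the pairing $\psi'A^{n-1}\psi$. The same pairing describes the trace of $\so(2r+1)$ on the short root spaces. By the proof of Proposition \ref{prop:trace}, the odd block is thus nondegenerate at a general $\lv$-valued member of $\cF$, hence at a general point of $Z$.

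If $\chi$ is an odd vector annihilating the image of $dK$, then $\chi\otimes V^*\subset\ker\Omega_F$, so $\chi=0$. This proves regularity. The $8nr$ odd canonical variables are subject to $4nr$ second-class and $2r$ first-class constraints, which leaves $2r(n-1)$ degrees of freedom.
\end{proof}

\section{A short summary}
We have shown that the hypothesis in the count of \cite{BGH96a,BGH96b} is automatic when the complexified gauge algebra is simple. For every nonzero invariant polynomial and in every odd dimension $2n+1\geq5$, the constraint set has a rationally parametrized branch on which, away from a proper algebraic subset, the kernel of the presymplectic form consists exactly of the spatial diffeomorphisms.

The proof reduces the presymplectic form to two kinds of blocks. For admissible polynomials their ranks are controlled by the identities \eqref{eq:inv1} and \eqref{eq:inv2} and by the connectedness of the Dynkin diagram. The only other polynomials are the powers of the Killing form and the traces in types $B$ and $C$. The second family includes the polynomial of eleven-dimensional Chern--Simons supergravity.

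We make no claim about other components of the constraint set, or about degenerate backgrounds such as $F=0$. Nor do we classify the generic polynomials on algebras that are not simple. Some hypothesis is needed there, since the summands of a decomposable polynomial can be moved by independent diffeomorphisms \cite{BGH96a}.

\appendix
\section{Tools and lemmata}\label{app:tools}
The first lemma is a form of the classical description of the tangent spaces to the varieties of matrices of fixed rank. It is a basic tool in the study of spaces of matrices of bounded rank \cite{EH88}.

\begin{lemma}\label{lem:multiplier}
Let $\mathcal K\colon\CC^m\to\g^*$ be a polynomial map, and let $Y$ be an irreducible open subset of $\mathcal K^{-1}(0)$ on which $\mathcal K$ is a submersion. Let $B_y$ be a symmetric bilinear form depending polynomially on $y\in\CC^m$. For general $y\in Y$ and every $u\in\ker B_y$ there is $\lambda\in\g$ such that the functions $B(u,u)$ and $\mathcal K(\lambda)$ on $\CC^m$ have the same differential at $y$.
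\end{lemma}
\begin{proof}
Near a general point of $Y$ the kernels form a vector bundle. Extend $u$ to a local section $\tilde u$ and differentiate $B(\tilde u,\tilde u)=0$ at $y$. The terms containing $d\tilde u$ vanish because $u\in\ker B_y$. So $dB(u,u)$ vanishes on $T_yY=\ker d\mathcal K$, and it factors through $d\mathcal K$.
\end{proof}

\begin{lemma}\label{lem:quadrics}
Let $C$ be a cubic form on $\h$ with $C_x$ nondegenerate, and define $c(a)$ by $C_{xc(a)}=C_{a^2}$. If a quadratic form $B$ satisfies $B(xc(a)-a^2)=0$ for all $a\in\h$, then $B=C_z$ for some $z\in\h$.
\end{lemma}
\begin{proof}
Define $z$ by $C_{xz}=B_x$. Then $B(a^2)=B(xc(a))=C(zxc(a))=C(za^2)$.
\end{proof}

We apply this with $B=\ell_\alpha^2$, for which $B(xc-a^2)=\det L_\alpha$, and with $B=(p_\alpha)_{x^{n-3}}$, for which $B(xc-a^2)=m_\alpha$.

\section{Proof of Proposition \ref{prop:trichotomy}}\label{app:proof}
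Until the last subsection $\g$ is simple, with Weyl group $W$. All forms, as well as $\circ$ and $D$, are restricted to $\h$. We use the following standard facts. Restriction of invariant polynomials to $\h$ is injective. The $W$-modules $\h$ and, for $r\geq2$, $\wedge^2\h$ are irreducible, by Steinberg's theorem \cite[Theorem 5.1.4]{GP00}. A $W$-orbit of roots is a root system spanning $\h^*$. It is irreducible, except for the short roots of $\so(2r+1)$ and the long roots of $\sy(2r)$, which form $r$ orthogonal pairs on which $W$ induces all permutations. In type $B_2=C_2$ both orbits are of this kind.

\subsection{Condition (H0)}
If $p_\alpha=0$, then by \eqref{eq:inv1} $P$ is constant along all $W$-translates of $H_\alpha$, so $P=0$. Thus $p_\alpha\neq0$. Define the gradient $y\colon\h\to\h$ by $(y(x),\cdot)=P_{x^n}/n$. Then \eqref{eq:inv1} reads
\begin{equation}\label{eq:y}
\alpha(y(x))=\alpha(x)\,p_\alpha[x].
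\end{equation}
Suppose that the Hessian is everywhere degenerate. Following \cite{GN76}, we find lines in the fibres of $y$. Near a general $x$, the image of $y$ lies in a smooth hypersurface $\varphi=0$. Since $dy$ is symmetric, the nonzero vector field $z=(\nabla\varphi)\circ y$ lies in $\ker dy$. So $y$, and hence $z$, is constant along the integral curves of $z$. These are therefore straight, and the polynomial $y$ is constant on the whole line $x+\CC z$. Some root has $\alpha(z)\neq0$, so this line meets $\ker\alpha$. Now \eqref{eq:y} gives $\alpha(y(x))=0$, which is false for general $x$.

\subsection{Conditions (H1) and (H2)}\label{app:span}
From now on we exclude case (ii). In particular $r\geq2$.

Let $\rho,\sigma$ be non-proportional roots. If $p_\rho=p_\sigma$, then by \eqref{eq:inv1} $P$ is annihilated by the infinitesimal rotation $\sigma\,\partial_{H_\rho}-\rho\,\partial_{H_\sigma}$. The rotations annihilating $P$ form a $W$-submodule of $\so(\h)\cong\wedge^2\h$. So $P$ is invariant under all rotations, which is case (ii). Hence $p_\rho\neq p_\sigma$, and (H1) follows.

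We prove (H2) for the roots of height one and two of any irreducible root system that is contained in the roots of $\g$ and spans $\h^*$. Let $x$ be general, and suppose that $dp_\alpha(\xi)=0$ at $x$ for these roots. Let $\rho,\sigma$ be adjacent simple roots and $\tau=\rho+\sigma$. Equation \eqref{eq:y} and its derivative along $\xi$ give
\[
(p_\rho-p_\tau)[x]\,\rho(v)+(p_\sigma-p_\tau)[x]\,\sigma(v)=0\qquad\text{for }v=x\text{ and }v=\xi .
\]
Both coefficients are nonzero, so $\rho(\xi)/\rho(x)=\sigma(\xi)/\sigma(x)$. By connectedness $\xi$ is a multiple of $x$. Since $dp_\alpha(x)=(n-1)p_\alpha[x]\neq0$, we get $\xi=0$.

\subsection{Ideals}\label{app:ideals}
Call a subspace $I\subset\h$ an \emph{ideal} if $\h\circ I\subset I$ for all $x$ in a nonempty open set, hence for all $x$ at which $\circ$ is defined.

\begin{lemma}\label{lem:ideal}
If there is an ideal other than $0$ and $\h$, then $P[x]=\sum_it_i(x)^{n+1}$ for a basis $t_i$ of $\h^*$. Conditions \textup{(H3)} and \textup{(H4)} then hold for every root that is not proportional to some $t_i$. If some root is proportional to a $t_i$, we are in case \textup{(iii)}.
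\end{lemma}
\begin{proof}
The group $W$ permutes the minimal ideals, and the translates of any one of them span $\h$. Distinct minimal ideals satisfy $I\circ I'\subset I\cap I'=0$. Since $\circ$ has a unit, $\h$ is the direct sum of all minimal ideals, and $W$ permutes them transitively. The vanishing of $I\circ I'$ for all $x$ says that $P$ is a sum of forms on the summands. There are at least two summands, so some reflection $s$ moves one of them. The map $s-1$ has rank one and is injective on that summand. Hence the summands are lines, which gives the form of $P$.

Suppose that the reflection in $\alpha$ exchanges two of the lines. After rescaling $t_j$ by a root of unity, it exchanges $t_i$ and $t_j$ and fixes the other coordinates. By \eqref{eq:inv1}, $p_\alpha$ is proportional to $(t_i^n-t_j^n)/(t_i-t_j)$. Then $\ell_\alpha^2$ and, for $n\geq3$, $(p_\alpha)_{x^{n-3}}$ contain the monomial $t_it_j$ for general values of the parameters. All quadratic forms obtained by contracting $P$ are diagonal. So (H3) and (H4) hold for $\alpha$.

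Otherwise the reflection is diagonal, and it changes the sign of one $t_i$. Then $\alpha$ is proportional to $t_i$, $n$ is odd, and the orbit of $\alpha$ consists of $r$ orthogonal pairs $\pm\alpha_i$. By $W$-invariance, $P$ is a multiple of $\sum\alpha_i^{n+1}$. This is case (iii).
\end{proof}

In case (iii) the standard coordinate axes are ideals, so the lemma also proves the assertion about the roots $\pm t_i\pm t_j$. For $n\geq3$ it remains to show that a failure of (H3) or (H4) produces a proper nonzero ideal. In both conditions the candidate $z$ is found by contracting with a vector and inverting a nondegenerate form. It is therefore a rational function of the parameters, regular where all of them are equal to a general $x$. If a condition fails for a root, the corresponding identity holds wherever $z$ is regular.

\subsection{Condition (H4)}
Let $n\geq3$ and $Q=P_{x^{n-3}}$. Suppose that $p=p_\alpha$ satisfies
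\begin{equation}\label{eq:fail4}
p_{x^{n-3}}=Q_{e\,z(x,e)}
\end{equation}
identically. Put $z=z(x,x)\neq0$ and $\Lambda_uv=u\circ v$, and let $T=\Lambda_z$. The left side of \eqref{eq:fail4} does not depend on $e$. Differentiating once and twice in $e$ at $e=x$, and denoting these derivatives by subscripts, we get
\[
Q_{uz+xz_u}=0,\qquad Q_{uz_v+vz_u+xz_{uv}}=0 .
\]
Contracting the first equation with $x$ gives $z_u=-Tu$. Since $Q_w=0$ implies $D(w,\cdot)=0$, we obtain
\begin{equation}\label{eq:Dz}
D(uz,\cdot)=0,\qquad D(u\,Tv+v\,Tu,\cdot)=0 .
\end{equation}
By the first identity, $\langle u\circ z,v\circ w\rangle$ is symmetric in $u,v,w$. So $T$ commutes with every $\Lambda_u$.

Now let $\partial_u$ be the derivative in $x$. The definition of $\circ$ gives, for constant $v,w,w'$,
\begin{equation}\label{eq:dcirc}
\langle\partial_u(v\circ w),w'\rangle=(n-2)\,D(vw,uw')-\langle u\circ(v\circ w),w'\rangle .
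\end{equation}
By \eqref{eq:fail4}, $\langle z,v\rangle=p(x^{n-2}v)$ and $\langle Tu,v\rangle=p(x^{n-3}uv)$. Differentiating the first of these relations gives $\partial_uz=-Tu$. With \eqref{eq:Dz} and \eqref{eq:dcirc} we find
\[
\partial_uT=-2\Lambda_uT .
\]
This linear equation shows that $\ker T$ is locally independent of $x$. It also shows that $\partial_uT$ commutes with $T$. Near a general $x$, each spectral projection $\pi$ of $T$ is a polynomial in $T$ with analytic coefficients, so it commutes with $\partial_u\pi$. Differentiating $\pi^2=\pi$ then gives $\partial_u\pi=0$. Thus $\ker T$ and the generalized eigenspaces of $T$ are ideals.

One of them is proper and nonzero, unless $T$ has a single eigenvalue and this is nonzero. In that case $uv\mapsto u\,Tv+v\,Tu$ is invertible on $S^2\h$, so $D=0$ by \eqref{eq:Dz}. Then $\circ$ is associative, and \eqref{eq:dcirc} gives $\partial_u\Lambda_v=-\Lambda_{u\circ v}$. The commutative algebra $\{\Lambda_v:v\in\h\}$ is therefore locally independent of $x$. A common eigenvector spans an ideal, which is proper since $r\geq2$.

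\subsection{Condition (H3)}
Suppose that (H3) fails for a root. It then fails for every root $\alpha$ in the same $W$-orbit $O$, so that $C_{z_\alpha}=\ell_\alpha^2$. We have
\[
\ell_\alpha(z_\beta)\,\ell_\alpha=C_{z_\alpha z_\beta}=\ell_\beta(z_\alpha)\,\ell_\beta ,
\]
hence $\ell_\alpha(z_\beta)=0$ if $\ell_\alpha,\ell_\beta$ are not proportional. For $x_3=\dots=x_n=x$ the form $\ell_\alpha$ is proportional to $dp_\alpha$, and
\[
\ell_\alpha(x)\,\ell_\alpha(u\circ v)=C(z_\alpha uv)=\ell_\alpha(u)\,\ell_\alpha(v).
\]
So $\ell_\alpha/\ell_\alpha(x)$ is a character of $\circ$. Distinct characters are linearly independent, being joint eigenvectors of the transposes of the $\Lambda_u$ with distinct eigenvalues. By Euler's identity, two of them coincide at a general $x$ exactly when the polynomials $p_\alpha$ are proportional.

If $n=2$, then $\g=\mathfrak{sl}_m$ with $m\geq3$ and $P$ is a multiple of $\tr X^3$, since the other simple algebras have no cubic invariant. The $\ell_\alpha$ are multiples of the forms $t_i+t_j$. For $m\neq4$ these give $\binom m2>m-1$ distinct characters, which is impossible. For $m=4$, $P$ is a multiple of $(t_1+t_2)(t_1+t_3)(t_2+t_3)$, and no $P_z$ is the square of a factor. Thus (H3) holds for $n=2$.

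Let $n\geq3$. We claim that the $dp_\alpha$, $\alpha\in O$, span $\h^*$. If $O$ is irreducible, this was proved in Section \ref{app:span}. Otherwise $O$ consists of $r$ orthogonal pairs, and their polynomials are either pairwise non-proportional or all proportional. In the first case we have $r$ independent characters. In the second, \eqref{eq:inv1} gives $dP=p_\alpha\,dR$ for a quadratic form $R$. By Euler's identity $P$ is a multiple of $p_\alpha R$, so $dp_\alpha$ is proportional to $dP$. Then $\ell_\alpha(u\circ v)$ is a nonzero multiple of $\langle u,v\rangle$, which has rank $r\geq2$. This is impossible for a character, and the claim is proved.

There are thus exactly $r$ classes of proportional polynomials in $O$, represented by $p_1,\dots,p_r$. Fix a general $x$, put $B_i=(p_i)_{x^{n-3}}$, and take $x_3=e$ and $x_4=\dots=x_n=x$. Then
\[
\ell_i=B_i(e,\cdot),\qquad Q_{e\,z_i(e)}=\ell_i^2 .
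\]
For general $e$ the $\ell_i$ form a basis. The $z_i(e)$ are nonzero multiples of the dual basis. Computing $Q(e\,z_1(e)\,e'z_j(e'))$ in two ways gives, for $j\neq1$,
\begin{equation}\label{eq:twoways}
B_1(e,e')\,B_1(e,z_j(e'))=B_j(e,e')\,B_j(e',z_1(e)).
\end{equation}
Suppose that $B_1$ has rank at least two. The hyperplane $B_1(e,\cdot)=0$ then moves with $e$, so for general $e$ it is not contained in the polar set of $z_j$. The right side of \eqref{eq:twoways} is a product of two linear forms in $e'$, and it vanishes on this hyperplane. Its first factor does not. Hence $B_j(\cdot,z_1(e))$ is a multiple of $B_1(e,\cdot)$. At $e'=e$ the former vanishes and the latter does not, so the multiple is zero. Now \eqref{eq:twoways} shows that $z_j(e')\in\ker B_1$ for all $j\neq1$, which contradicts the assumption on the rank.

So the Hessian of $p_1$ has rank one. The image of its gradient is then an irreducible cone of dimension one, that is, a line. This means that $p_1$ is a power of a linear form. The kernel of the character $\ell_1/\ell_1(x)$ is therefore independent of $x$, and it is a proper nonzero ideal. By Lemma \ref{lem:ideal}, the proposition is proved for simple $\g$.

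\subsection{The trace on $\gl_r$}
Here $P[x]=\sum t_i^{n+1}$. For $\alpha=t_i-t_j$ we have $p_\alpha=h_{n-1}(t_i,t_j)/n$, where $h_k$ is the complete symmetric polynomial of degree $k$. Conditions (H0) and (H1) are clear, and (H3) and (H4) follow as in Lemma \ref{lem:ideal}. Let $r\geq3$ and suppose that $dp_\alpha(\xi)=0$ for $\alpha\in S$. The argument of Section \ref{app:span} shows that $\xi=sx+s'\mathbf 1$. Then
\[
(n-1)\,s\,h_{n-1}(t_i,t_j)+n\,s'\,h_{n-2}(t_i,t_j)=0\qquad\text{for }(i,j)=(1,2),(1,3).
\]
These two equations are independent at a general $x$, so $s=s'=0$. This proves (H2). \qed

\end{document}
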